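\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat*{\section}{\centering\bfseries}
\titleformat*{\subsection}{\itshape}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\grad}{grad}

\title{Persistence under explicit symmetry breaking\\ without local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

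\begin{document}
\maketitle

\begin{abstract}
Two theorems of Fontaine and Montaldi describe the equilibria and the relative
equilibria that survive a symmetry breaking perturbation as the critical points of a
function on a group orbit. We treat both by one short argument, which uses no slice
theorem, tubular neighbourhood or symplectic normal form. The theorem on equilibria is
proved in full. The theorem on relative equilibria is false as stated. We give a
counterexample, and we prove the theorem in every case in which its conclusion is true.
\vspace{6pt}

\noindent\textit{Keywords:} Symmetry breaking, relative equilibria, critical manifolds
\end{abstract}

\section{Introduction}

The stationary motions of a symmetric system come in group orbits. A perturbation that
respects only part of the symmetry usually destroys most of such an orbit, and one would
like to know how much is left. For hamiltonian systems this is a question about critical
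points.

The perturbation of a compact nondegenerate critical manifold is a classical subject
\cite{Reeken,Weinstein,ACE}; see \cite{CS,OU} for later developments. Grabsi, Montaldi
and Ortega \cite{GMO} studied relative equilibria when a free torus action is broken to a
subtorus. Fontaine and Montaldi \cite{FM} considered arbitrary proper actions, and it is
their results that concern us here.

The setting is the following. A Lie group $G$ acts smoothly and properly on a manifold
$M$, and $H\subset G$ is a closed subgroup. It is \defn{co-compact} if $H\backslash G$ is
compact, or equivalently if $G=HK$ for a compact subset $K\subset G$. Manifolds are finite
dimensional and neighbourhoods are open.

\begin{definition}
An \defn{$H$-perturbation} of a $G$-invariant function $h\in C^\infty(M)^G$ is a smooth
family $h_\lambda\in C^\infty(M)^H$ with $h_0=h$, where $\lambda$ ranges over an open
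interval $I$ containing $0$.
\end{definition}

Section \ref{s:eq} proves the main theorem on critical points, \cite[Theorem 2.2]{FM}. The
original proof passes to a Palais tube, lifts the problem to the product of $G$ with a
slice, solves an equation near each point of $G$, glues the solutions, and descends to
$G/G_m$. We work directly in $I\times M$. Requiring $\dd h_\lambda$ to vanish on the
eigenspaces of the large eigenvalues of the Hessian of $h$ cuts out a submanifold, and a
flow on this submanifold carries the orbit from level $0$ to level $\lambda$. Injectivity
and equivariance then come from the uniqueness of integral curves, so there is nothing to
lift or to glue.

The individual ideas are known. The use of a complementary subbundle to cut out a
perturbed critical manifold goes back to Weinstein \cite{Weinstein}, and the result is
a natural constraint of the kind used in \cite{ACE}. Sets defined by the Hessian
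eigenspaces in this way appear as ridges in image analysis \cite{Eberly}. The flow is the
one in the proof of Ehresmann's fibration theorem \cite{Ehresmann}. Our point is that
together they make a local model unnecessary.

Sections \ref{s:prelim} and \ref{s:re} deal with relative equilibria. The argument for
\cite[Theorem 4.5]{FM} uses the Witt--Artin decomposition, the Symplectic Tube Theorem and
the Marle--Guillemin--Sternberg normal form, and then repeats the reduction. We only
restrict to a level set of the momentum map of $H$ and apply Section \ref{s:eq}.

Here the statement has to be corrected. Part of the conclusion of \cite[Theorem 4.5]{FM}
is that a relative equilibrium $m$ with momentum $\mu$ has a $G_\mu$-invariant
neighbourhood in that level set. Such a neighbourhood need not exist. Whenever it does, we
prove the whole conclusion, and without the regularity condition (R) of \cite{FM}. When it
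does not, we still obtain persistence if nondegeneracy holds along the whole orbit. Some
additional hypothesis is unavoidable: Section \ref{s:counter} gives systems that satisfy
all the hypotheses of \cite[Theorem 4.5]{FM} and in which nothing persists in the level
set.

\section{Perturbation of equilibria}\label{s:eq}

The equilibria of a Hamiltonian are its critical points, so no symplectic form is needed
in this section.

\begin{definition}
A submanifold $Z$ is a \defn{nondegenerate critical manifold} of $h$ if, at each $z\in Z$,
we have $\dd h(z)=0$ and the Hessian $D^2h(z)$ is non-singular on some complement of
$T_zZ$. A critical point $m$ of $h\in C^\infty(M)^G$ is \defn{$G$-nondegenerate} if
$D^2h(m)$ is non-singular on some complement of $\g\cdot m=T_m(G\cdot m)$.
\end{definition}

\begin{remark}
If $\dd h$ vanishes on $Z$ then $T_zZ\subset\ker D^2h(z)$. The first condition therefore
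says that $\ker D^2h(z)=T_zZ$, and the choice of complement is immaterial. By properness
$G\cdot m$ is an embedded copy of $G/G_m$, and by invariance it is a nondegenerate critical
manifold as soon as $m$ is $G$-nondegenerate.
\end{remark}

\subsection{Reduction to the orbit}

\begin{theorem}[{\cite[Theorem 2.2]{FM}}]\label{thm:eq}
Let $G$ act properly on $M$, let $m$ be a $G$-nondegenerate critical point of
$h\in C^\infty(M)^G$, and let $h_\lambda$ be an $H$-perturbation of $h$, with $H$ closed
and co-compact. There exist a $G$-invariant neighbourhood $U$ of $m$ and, for small
$\lambda$, a smooth family $f_\lambda\in C^\infty(G/G_m)^H$ such that the critical points
of $f_\lambda$ correspond bijectively and $H$-equivariantly to those of $h_\lambda$ in $U$.
\end{theorem}

We prove a version in which only the smaller group acts, since it will also serve for
relative equilibria.

\begin{proposition}\label{prop:main}
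Let a Lie group $H$ act properly on a manifold $P$, and let $h_\lambda\in C^\infty(P)^H$,
$\lambda\in I$, be a smooth family. Let $Z$ be a nondegenerate critical manifold of $h_0$
of the form $Z=H\cdot C$ with $C$ compact.

Then $Z$ has an invariant neighbourhood $U_0$, and its inclusion $\sigma_0$ extends to a
smooth family of equivariant embeddings $\sigma_\lambda:Z\to P$, $|\lambda|<\delta$, with
the following property. Given an invariant neighbourhood $U\subset U_0$ of $Z$, for all
small $\lambda$ the map $\sigma_\lambda$ sends the critical points of
$f_\lambda:=h_\lambda\circ\sigma_\lambda$ bijectively onto those of $h_\lambda$ in $U$.
\end{proposition}

\begin{proof}
We may replace $P$ by any invariant neighbourhood of $Z$, and so we may assume that it has
an invariant Riemannian metric. Indeed, take any metric $\gamma$, a compactly supported
smooth function $\chi\geq0$ that is positive on $C$, and a right Haar measure on $H$. The
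usual average $\int_H a^*(\chi\gamma)\,\dd a$ is smooth by properness, and is an invariant
metric on $H\cdot\{\chi>0\}$.

\medskip\noindent\emph{The normal directions.}
Let $k$ be the codimension of $Z$, and let $A=\nabla\grad h_0$ be the Riemannian Hessian,
an invariant field of symmetric endomorphisms of $TP$. Along $Z$ it has constant rank $k$.
Its non-zero eigenvalues therefore stay outside some interval $[-c,c]$, $c>0$, on the
compact set $C$, and hence on $Z$. Shrink $P$ to the invariant open set where $k$
eigenvalues, counted with multiplicity, lie outside $[-c,c]$ and the others lie in
$(-c,c)$. Let $N_x$ be the sum of the eigenspaces of the former. It is the kernel of the
projection $\frac1{2\pi i}\oint_{|\zeta|=c}(\zeta-A_x)^{-1}\dd\zeta$, so $N$ is a smooth
invariant subbundle of $TP$. For $z\in Z$ we have $N_z=(T_zZ)^\perp$.

\medskip\noindent\emph{The constraint.}
Consider the closed invariant set
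\[
S=\{(\lambda,x)\in I\times P\mid \dd h_\lambda(x)\text{ vanishes on }N_x\}.
\]
In a local frame $X_1,\dots,X_k$ of $N$ it is given by the $k$ equations $X_ih_\lambda=0$.
At a point $(0,z)$ with $z\in Z$ the matrix $(X_jX_ih_0)$ represents $D^2h_0(z)$ on $N_z$,
and so is invertible. By the regular value theorem $S$ is a submanifold near $(0,z)$, with
\begin{equation}\label{eq:split}
T(I\times P)=TS\oplus N .
\end{equation}
Let $\Sigma$ be the largest open subset of $S$ that is a submanifold satisfying
\eqref{eq:split}. It is invariant and contains $\{0\}\times Z$. Since $\dd\lambda$ vanishes
on $N$, \eqref{eq:split} shows that the projection $\pi:\Sigma\to I$ is a submersion, and
that its fibres $\Sigma_\lambda\subset P$ satisfy
\begin{equation}\label{eq:fibre}
T_xP=T_x\Sigma_\lambda\oplus N_x .
\end{equation}
In particular $Z$ has the same dimension as $\Sigma_0$, so it is open in $\Sigma_0$.

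\medskip\noindent\emph{The flow.}
The vector field $\grad\pi/\|\grad\pi\|^2$ on $\Sigma$ is invariant, and its flow
$\varphi_t$ increases $\pi$ by $t$. For some $\delta>0$ the flow exists for $|t|<\delta$ on
the compact set $\{0\}\times C$, and hence on $\{0\}\times Z$. Define $\sigma_\lambda$ by
\[
\varphi_\lambda(0,z)=(\lambda,\sigma_\lambda(z)),\qquad |\lambda|<\delta,\quad z\in Z .
\]
Each $\sigma_\lambda$ is an equivariant diffeomorphism of $Z$ onto an open subset of
$\Sigma_\lambda$, inverted by the backward flow. The points $(\lambda,\sigma_\lambda(z))$
form an invariant set $\Sigma'$. It consists of the points of $\Sigma$ with
$|\lambda|<\delta$ that flow back to the open subset $Z$ of $\Sigma_0$, so it is open in
$\Sigma$, and hence in $S$.

\medskip\noindent\emph{The critical points.}
At $x=\sigma_\lambda(z)$ the form $\dd h_\lambda$ vanishes on $N_x$. By \eqref{eq:fibre},
$x$ is critical for $h_\lambda$ if and only if $z$ is critical for $f_\lambda$. It remains
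to see that no critical point is missed. The set $S\setminus\Sigma'$ is closed, invariant
and disjoint from the compact set $\{0\}\times C$. It is therefore disjoint from a
neighbourhood $J\times B$ of that set, and from $J\times U_0$, where $U_0=H\cdot B$. As $S$
contains every $(\lambda,x)$ with $\dd h_\lambda(x)=0$, all critical points of $h_\lambda$
in $U_0$ lie on $\sigma_\lambda(Z)$ when $\lambda$ is small. Finally, given $U$, for small
$\lambda$ we have $\sigma_\lambda(C)\subset U$, and so $\sigma_\lambda(Z)\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Write $G=HK$ with $K$ compact, and apply the proposition with $P=M$, $Z=G\cdot m$ and
$C=K\cdot m$. Choose a neighbourhood $W$ of $m$ with $K\cdot W\subset U_0$. Then
$U=G\cdot W=HK\cdot W$ is $G$-invariant and contained in $U_0$.
\end{proof}

\subsection{The number of persisting equilibria}

The \defn{equivariant category} $\Cat_H(Z)$ is the minimal size of a cover of $Z$ by
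invariant open sets, each of which can be deformed equivariantly within $Z$ into a single
orbit. As in \cite{FM}, the passage from $f_\lambda$ to a count relies on the following
result, which we use only in the corollaries.

\begin{theorem}[Equivariant Lyusternik--Schnirelmann Theorem \cite{Marz,ALQ}]\label{thm:LS}
If a Lie group $H$ acts properly on a manifold $Z$ with compact orbit space, then every
$f\in C^\infty(Z)^H$ has at least $\Cat_H(Z)$ critical orbits.
\end{theorem}

\begin{cor}[Persistence of equilibria]
In the situation of Theorem \ref{thm:eq}, and for small $\lambda$, the function $h_\lambda$
has at least $\Cat_H(G/G_m)$ critical $H$-orbits in $U$.
\end{cor}

\begin{proof}
The space $H\backslash G/G_m$ is compact, so Theorem \ref{thm:LS} applies to $f_\lambda$.
\end{proof}

\section{Preliminaries on momentum level sets}\label{s:prelim}

From now on $(M,\omega)$ is symplectic, and the proper action of $G$ is hamiltonian with
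equivariant momentum map $\Phi_G:M\to\g^*$. Restricting linear forms to $\fh$ gives the
momentum map $\Phi_H:M\to\fh^*$. For $u\in C^\infty(M)^H$ and $\eta\in\fh$ put
$u^\eta=u-\langle\Phi_H,\eta\rangle$. The pair $(x,\eta)$ is a \defn{relative equilibrium}
of $u$, with \defn{velocity} $\eta$, if $\dd u^\eta(x)=0$.

Fix $m\in M$ and set
\[
\mu=\Phi_G(m),\qquad \alpha=\mu|_{\fh},\qquad H_\mu=H\cap G_\mu,\qquad
Z=G_\mu\cdot m,\qquad P=\Phi_H^{-1}(\alpha).
\]
Then $P=\Phi_G^{-1}(\mu+\fh^\circ)$, where $\fh^\circ$ is the annihilator of $\fh$. Hence
$P$ contains $Z$, and is preserved by every element of $G_\mu$ that normalizes $\fh$. In
particular it is preserved by $H_\mu$.

Suppose that $\alpha$ is a regular value of $\Phi_H$, so that $P$ is a submanifold with
$T_xP=\ker D\Phi_H(x)$. By the Lagrange multiplier rule, $x\in P$ is critical for $u|_P$ if
and only if $(x,\eta)$ is a relative equilibrium for some $\eta\in\fh$, which is then
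unique. We have
\begin{equation}\label{eq:const}
u^\eta|_P=u|_P-\langle\alpha,\eta\rangle ,
\end{equation}
and the Hessian at a critical point restricts to any submanifold through that point. So at
a relative equilibrium $(x,\eta)\in P\times\fh$,
\begin{equation}\label{eq:hess}
D^2(u|_P)(x)=D^2u^\eta(x)|_{T_xP}.
\end{equation}

\section{Perturbation of relative equilibria}\label{s:re}

We keep the notation of Section \ref{s:prelim}.

\subsection{The nondegeneracy condition}

\begin{definition}\label{def:alpha}
A relative equilibrium $(z,\xi)\in Z\times\fh$ of $h\in C^\infty(M)^G$ is
\defn{$\alpha$-nondegenerate} if $D^2h^\xi(z)$ is non-singular on some complement of
$\g_\mu\cdot z$ in $\ker D\Phi_H(z)$.
\end{definition}

\begin{remark}
The condition in \cite[Definition 4.2]{FM} is this one, for a particular complement. There
one writes $\ker D\Phi_G(m)=\g_\mu\cdot m\oplus N_1$ and $T_mM=\ker D\Phi_G(m)\oplus E$,
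and tests the Hessian on $N_1\oplus\mathcal M$, where
$\mathcal M=\{v\in E\mid D\Phi_G(m)v\in\fh^\circ\}$. (In the notation of \cite{FM},
$E=T_1\oplus N_0$, and $D\Phi_G(m)v$ is written $-\mathrm{ad}^*_z\mu+f(w)$.) Since
$\mathcal M=E\cap\ker D\Phi_H(m)$ and $\ker D\Phi_G(m)\subset\ker D\Phi_H(m)$, we have
$\ker D\Phi_H(m)=\g_\mu\cdot m\oplus N_1\oplus\mathcal M$.
\end{remark}

\subsection{Persisting relative equilibria}

\begin{theorem}\label{thm:re}
Let $(m,\xi)\in M\times\fh$ be a relative equilibrium of $h\in C^\infty(M)^G$, and let
$h_\lambda$ be an $H$-perturbation of $h$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi_H$ has $\alpha$ as a regular value,
\item $(m,\xi)$ is $\alpha$-nondegenerate,
\item $H_\mu$ is co-compact in $G_\mu$,
\end{enumerate}
and that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m$ has a $G_\mu$-invariant neighbourhood in $P$;
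\item every point of $Z$ is an $\alpha$-nondegenerate relative equilibrium of $h$ with
velocity in $\fh$.
\end{enumerate}
Then there exist $\delta>0$, a neighbourhood $U$ of $Z$ in $P$, and a smooth family
\[
f^\eta_\lambda\in C^\infty(G_\mu/G_m)^{H_\mu},\qquad
(\lambda,\eta)\in(-\delta,\delta)\times\fh,
\]
such that the critical points of $f^\eta_\lambda$ correspond bijectively and
$H_\mu$-equivariantly to those of $h^\eta_\lambda|_U$. The set $U$ is $G_\mu$-invariant in
case \textup{(a)}, and $H_\mu$-invariant in case \textup{(b)}.
\end{theorem}

\begin{proof}
In case (a), the group $G_\mu$ acts properly on the given neighbourhood $P'$. By
\eqref{eq:hess}, $m$ is a $G_\mu$-nondegenerate critical point of $h|_{P'}$. Apply Theorem
\ref{thm:eq} to $h_\lambda|_{P'}$ and the groups $H_\mu\subset G_\mu$.

In case (b), \eqref{eq:hess} says that $Z$ is a nondegenerate critical manifold of $h|_P$,
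and (iii) gives $Z=H_\mu\cdot C$ with $C$ compact. Apply Proposition \ref{prop:main} to
$h_\lambda|_P$ and the group $H_\mu$.

In both cases we obtain $U$ and functions $f_\lambda=h_\lambda\circ\sigma_\lambda$ on
$Z\cong G_\mu/G_m$. By \eqref{eq:const} we may take
$f^\eta_\lambda=f_\lambda-\langle\alpha,\eta\rangle$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.5]{FM} are (i)--(iii) and the condition (R) that
$\g_\mu\subset\g_\xi$. Its conclusion is the one above for $(\lambda,\eta)$ near $(0,\xi)$,
with $U\subset P$ a $G_\mu$-invariant neighbourhood of $m$. (As in the proof given there,
the critical points of $h^\eta_\lambda$ in $U$ are those of its restriction to $U$.) That
conclusion contains (a). So under the hypotheses of \cite[Theorem 4.5]{FM},
\emph{its conclusion is true if and only if \textup{(a)} holds}.
\end{remark}

\begin{cor}[Persistence of relative equilibria]\label{cor:re}
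In the situation of Theorem \ref{thm:re}, and for small $\lambda$, the set $U$ contains at
least $\Cat_{H_\mu}(G_\mu/G_m)$ distinct $H_\mu$-orbits of relative equilibria of
$h_\lambda$ with velocity in $\fh$. If $G_\mu$ fixes $\xi$, and a neighbourhood of $\xi$ in
$\fh$ is given, then for small $\lambda$ each of these orbits contains a point whose
velocity lies in that neighbourhood.
\end{cor}

\begin{proof}
For the count, apply Theorem \ref{thm:LS} to $f_\lambda$. Since $D\Phi_H$ is onto along
$P$, the linear equation $\dd h_\lambda(x)=\langle D\Phi_H(x),\eta\rangle$ determines
$\eta$ as a continuous function on the set of $(\lambda,x)\in I\times P$ for which it is
solvable. If $G_\mu$ fixes $\xi$ then $h^\xi$ is $G_\mu$-invariant, so this function equals
$\xi$ on $\{0\}\times Z$. Write $Z=H_\mu\cdot C$ with $C$ compact. Each of the orbits meets
$\sigma_\lambda(C)$, and $\sigma_\lambda$ tends to the inclusion uniformly on $C$ as
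$\lambda\to0$.
\end{proof}

The assumption that $G_\mu$ fixes $\xi$ is the form in which (R) is used in \cite{FM}. The
two are equivalent when $G_\mu$ is connected.

\begin{example}
If $G_\mu$ normalizes $\fh$, then $P$ itself is $G_\mu$-invariant and (a) holds. This is so
when $G$ is abelian, when $H$ is normal or discrete, and when $G_\mu\subset H$. For a free
action of a torus $T^n$ broken to a subtorus $T^r$, Corollary \ref{cor:re} gives the bound
$\Cat(T^{n-r})=n-r+1$ of \cite{GMO}.
\end{example}

Without (a) or (b), more is lost than the invariance of $U$. The following is proved in
Section \ref{s:counter}.

\begin{proposition}\label{prop:counter}
There are systems satisfying \textup{(i)--(iii)}, with $G_\mu=G_\xi=G$ and with
\textup{(ii)} valid for every choice of complement, such that $h_\lambda|_P$ has no
critical point for any $\lambda\neq0$. The action can be taken free, and $G$ and $H$
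compact and connected.
\end{proposition}

By (iii), every function in $C^\infty(G_\mu/G_m)^{H_\mu}$ attains a maximum. These systems
therefore contradict \cite[Theorem 4.5 and Corollary 4.6]{FM}, whichever set $U\subset P$
is chosen. The gap in that proof lies in the construction of $U$. It is built by imposing
the equation $\Phi_H=\alpha$ to first order at $m$ and then translating by $G_\mu$, and
such a set need not lie in $P$.

\section{Proof of Proposition \ref{prop:counter}}\label{s:counter}

In both examples below $G$ acts on $M=T^*G$ by the lift of left multiplication. This action
is free and proper, and has an equivariant momentum map. We take $m$ to be the zero
covector at the identity and $\xi=0$. Then $\mu=0$, $\alpha=0$, $G_\mu=G_\xi=G$ and
$H_\mu=H$, and $Z$ is the zero section.

\medskip\noindent\emph{A planar example.}
Let $G=SE(2)$, with canonical coordinates $(x,y,\theta,p_x,p_y,p_\theta)$ on $M$. The
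functions
\[
p_\theta,\qquad \nu_1=p_x\cos\theta+p_y\sin\theta,\qquad \nu_2=p_x\sin\theta-p_y\cos\theta
\]
are $G$-invariant. Let $H$ be the group of translations by $\mathbb Z\times\R$. Then
$H\backslash G$ is a $2$-torus and $\Phi_H=p_y$, so (i) and (iii) hold. Put
\[
h_\lambda=p_\theta\nu_1+\lambda\,(p_\theta+\nu_2+\cos2\pi x).
\]
The point $m$ is critical for $h_0$, whose quadratic part there is $p_\theta p_x$. On
$T_mP=\{p_y=0\}$ the kernel of this form is $T_mZ$, so (ii) holds for every complement.

On $P$ we have
$h_\lambda=p_\theta p_x\cos\theta+\lambda(p_\theta+p_x\sin\theta+\cos2\pi x)$.
Differentiating in $p_\theta$, $p_x$ and $\theta$, we find that a critical point satisfies
\[
p_x\cos\theta+\lambda=0,\qquad
p_\theta\cos\theta+\lambda\sin\theta=0,\qquad
p_x(\lambda\cos\theta-p_\theta\sin\theta)=0 .
\]
If $\lambda\ne0$, the first equation gives $p_x\neq0$, and the other two then give
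\[
\lambda=\sin\theta\,(p_\theta\cos\theta+\lambda\sin\theta)
+\cos\theta\,(\lambda\cos\theta-p_\theta\sin\theta)=0,
\]
a contradiction.

\medskip\noindent\emph{A compact example.}
Let $G=SO(3)\times S^1$, and let $H\subset SO(3)$ be the circle of rotations about $e_3$.
In the left trivialization a point of $M$ is $(R,\theta,\nu,\tau)\in G\times\R^3\times\R$,
where $\nu$ and $\tau$ are $G$-invariant. We have $\Phi_H=q\cdot\nu$ with $q=R^{-1}e_3$,
and this is a submersion. Put
\[
h_\lambda=\tau\nu_1+\nu_2^2+\lambda(\tau+\nu_3).
\]
On $T_mP=\{\nu_3=0\}$ the Hessian of $h_0$ has kernel $T_mZ$, so (i)--(iii) hold as before.
A critical point of $h_\lambda|_P$ is a critical point of $h_\lambda-\eta\,q\cdot\nu$, for
some $\eta\in\R$, at which $q\cdot\nu=0$. Differentiating in $\tau$, $\nu_3$ and $R$ gives
\[
\nu_1=-\lambda,\qquad \eta q_3=\lambda,\qquad \eta\,q\times\nu=0 .
\]
If $\lambda\neq0$ then $\eta\neq0$, so $\nu$ is both parallel and orthogonal to the unit
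vector $q$. Thus $\nu=0$, which contradicts $\nu_1=-\lambda$. \qed

\begin{remark}
In the planar example (a) fails, because a rotation moves points with $p_x\neq0=p_y$ out of
$P$. If $h_0$ is replaced by $p_x^2+p_y^2+p_\theta^2$ then (b) holds, and every small
$H$-perturbation has at least $\Cat(T^2)=3$ orbits of relative equilibria in $P$. So case
(b) of Theorem \ref{thm:re} covers systems that case (a) does not.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACE}
A.~Ambrosetti, V.~Coti Zelati and I.~Ekeland,
Symmetry breaking in Hamiltonian systems,
\emph{J. Differential Equations} \textbf{67} (1987), 165--184.

\bibitem{ALQ}
R.~Ayala, F.~F.~Lasheras and A.~Quintero,
The equivariant category of proper $G$-spaces,
\emph{Rocky Mountain J. Math.} \textbf{31} (2001), 1111--1132.

\bibitem{CS}
D.~R.~J.~Chillingworth and L.~Sbano,
Bifurcation from a normally degenerate manifold, arXiv:0809.3521.

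\bibitem{Eberly}
D.~Eberly, \emph{Ridges in Image and Data Analysis}, Kluwer, 1996.

\bibitem{Ehresmann}
C.~Ehresmann, Les connexions infinit\'esimales dans un espace fibr\'e diff\'erentiable,
\emph{Colloque de topologie (Bruxelles, 1950)}, 29--55.

\bibitem{FM}
M.~Fontaine and J.~Montaldi,
Persistence of stationary motion under explicit symmetry breaking perturbation,
arXiv:1712.05943. Statements and numbering refer to the arXiv text.

\bibitem{GMO}
F.~Grabsi, J.~Montaldi and J.-P.~Ortega,
Bifurcation and forced symmetry breaking in Hamiltonian systems,
\emph{C. R. Acad. Sci. Paris, Ser. I} \textbf{338} (2004); arXiv:math/0312356.

\bibitem{Marz}
W.~Marzantowicz,
A $G$-Lusternik--Schnirelman category of space with an action of a compact Lie group,
\emph{Topology} \textbf{28} (1989), 403--412.

\bibitem{OU}
R.~Ortega and A.~J.~Ure\~na,
$C^1$ perturbations of a continuum of critical points, arXiv:2509.10457.

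\bibitem{Reeken}
M.~Reeken, Stability of critical points under small perturbations. Part II: Analytic theory,
\emph{Manuscripta Math.} \textbf{8} (1973), 69--92.

\bibitem{Weinstein}
A.~Weinstein, Bifurcations and Hamilton's principle,
\emph{Math. Z.} \textbf{159} (1978), 235--248.

\end{thebibliography}
\end{document}
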